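\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{The generating functional of a stationary Gibbs process:\\
a Poisson lower bound with the sharp rate in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Psi$ be the probability generating functional of a stationary Gibbs
process on $\R^d$ with intensity $\lambda$ and conditional intensity at most
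$c$, and let $G=\int(1-g)$. Stucki and Schuhmacher proved that
$1-\lambda G\le\Psi(g)\le1-\frac\lambda c(1-e^{-cG})$. We show that the lower
bound can be replaced by the Poisson value $e^{-\lambda G}$, up to an explicit
error governed by the additive energy of $1-g$. For fixed $\lambda G<cG$, we
prove that the best possible lower bound in dimension $d$ is
$e^{-\lambda G}-((16/27)^{1/4}+o(1))^d$. Our inequality has a companion upper
bound, and both need only a square integrable conditional intensity. We also
find the best lower bound that does not use stationarity. It has the optimal
exponential rate as $G\to\infty$ in every dimension, even among stationary
processes.
\end{abstract}

\section{Introduction and results}

We write $\xi+x$ and $\xi-x$ for a configuration $\xi$ with the point $x$
added or removed. As in \cite{SS}, a simple point process $\Xi$ on $\R^d$ is
a \emph{Gibbs process} with conditional intensity $\kappa$ if it satisfies the
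Georgii--Nguyen--Zessin equation
\begin{equation}\label{gnz}
\E\sum_{x\in\Xi}F(x,\Xi-x)=\int\E[F(x,\Xi)\kappa(x,\Xi)]\,dx
\end{equation}
for all measurable $F\ge0$. It is \emph{locally stable} with constant $c$ if
$\kappa\le c$.

Suppose that $\Xi$ is stationary with intensity $\lambda\in(0,\infty)$. Since
\eqref{gnz} determines $\kappa$ almost everywhere, the law of $\kappa(x,\Xi)$
is the same for almost every $x$. We let $K$ be a random variable with this
law, so that $\E K=\lambda$.

Throughout, $g\colon\R^d\to[0,1]$ is measurable, $h=1-g$ has bounded support,
and
\[
\Psi(g)=\E\prod_{y\in\Xi}g(y),\qquad G=\int h>0,\qquad
m=\lambda G,\qquad a=cG .
\]
For $h=\one_A$, $\Psi(g)$ is the probability that $A$ contains no point.

\subsection{Previous results}

The main theorem of Stucki and Schuhmacher \cite[Theorem 2.1]{SS} states that
every stationary locally stable Gibbs process satisfies
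\begin{equation}\label{ss}
1-m\le\Psi(g)\le1-\frac ma\,(1-e^{-a}).
\end{equation}
Stochastic domination by a Poisson process \cite{GK} also gives
$\Psi(g)\ge e^{-a}$. To my knowledge these remain the best bounds in this
generality.\footnote{The preprint \cite{Cr} also describes \eqref{ss} as the
most precise result available. It goes on to assert that the generating
functional of every locally stable process has Poisson form. That cannot hold,
because the functional determines the law.}
Under further assumptions on the interaction, Schreiber and Yukich \cite{SY}
and Last and Otto \cite[Section 7]{LO} obtained exponentially decaying
\emph{upper} bounds for void probabilities. For hard spheres in high
dimension, Jenssen, Joos and Perkins \cite{JJP} proved lower bounds of Poisson
type for the intensity, which is proportional to one particular void
probability.

As a function of $m$ and $a$ alone, the upper bound in \eqref{ss} cannot be
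improved. It is attained by the process that is Poisson of intensity $c$ with
probability $\lambda/c$, and empty otherwise. The remaining question is the
lower bound. For $0<m<a$ put
\[
L_d(m,a)=\inf\Psi(g),
\]
where the infimum is over all stationary locally stable Gibbs processes on
$\R^d$ and all $g$ with $\lambda G=m$ and $cG=a$. The known bounds say that
$\max(1-m,e^{-a})\le L_d(m,a)$, and the Poisson process shows that
$L_d(m,a)\le e^{-m}$.

\subsection{New results}

Put
\[
f(x)=\int h(z)h(z+x)\,dz,\qquad \theta=(16/27)^{1/4}=0.8773\ldots
\]
The quantity $\|f\|_2^2$ is the additive energy of $h$.

\begin{theorem}\label{main}
Let $\Xi$ be a stationary Gibbs process with $\E K^2<\infty$, and put
$\Delta=\sqrt{\lambda\Var K}\,\|f\|_2$. Then
\begin{equation}\label{two}
e^{-\lambda G}-\frac{\Delta}{\sqrt3}\ \le\ \Psi(g)\ \le\
\E e^{-GK}+\frac23\,\Delta .
\end{equation}
Moreover $\|f\|_2\le\theta^dG^{3/2}$. If $\kappa\le c$, then
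$\Delta\le m\sqrt{a-m}\,\theta^d$, and so
\begin{equation}\label{low}
\Psi(g)\ \ge\ e^{-m}-m\sqrt{\frac{a-m}3}\;\theta^d .
\end{equation}
\end{theorem}

No repulsion, finite range, pairwise structure or uniqueness of the Gibbs
measure is assumed. The main terms in \eqref{two} are the exact values for
Poisson and mixed Poisson processes respectively. If $K\le c$, then by
convexity $\E e^{-GK}$ is at most the upper bound in \eqref{ss}, with equality
only if $K\in\{0,c\}$ almost surely.

Both the main term and the base $\theta$ in \eqref{low} are optimal, for all
values of the parameters.

\begin{theorem}\label{sharp}
For all $0<m<a$ there is $c_0>0$ such that, for all sufficiently large $d$,
\[
c_0\,d^{-4}\,\theta^d\ \le\ e^{-m}-L_d(m,a)\ \le\
m\sqrt{\frac{a-m}3}\;\theta^d .
\]
In particular $L_d(m,a)=e^{-m}-(\theta+o(1))^d$ as $d\to\infty$.
\end{theorem}

The next theorem has no error terms. It contains both sides of \eqref{ss} as
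special cases, and it is the one to use when $d$ is small or $G$ is large.
Define
\[
\ell(m,a)=\sup_{k\in\{1,2,\dots\}}\
\frac{k-m}{\sum_{j=0}^{k-1}(k-j)\,a^j/j!}\,.
\]

\begin{theorem}\label{free}
Let $\Xi$ be a stationary Gibbs process.
\begin{enumerate}
\item[(i)] If $\kappa\le c$ and $m<a$, then
$\Psi(g)\ge\ell(m,a)\ge\bigl(\frac m{ea}\bigr)^m$. We have
$\ell(m,a)>e^{-a}$ and $\ell(m,a)\ge1-m$, and the latter inequality is strict
exactly when $m>a/(1+a)$. The bound also holds without stationarity, with
$m=\E\sum_{x\in\Xi}h(x)$, and in that class $\ell(m,a)$ is attained.
\item[(ii)] For every $d\ge1$ and $\gamma>1$,
\[
\lim_{m\to\infty}\frac1m\log L_d(m,\gamma m)=-1-\log\gamma .
\]
Thus the exponential rate in (i) is optimal among stationary processes.
\item[(iii)] Without any stability assumption,
\[
\Psi(g)\le1-\frac{\E\min(K,b)}b\,(1-e^{-bG})\qquad\text{for every }b>0 .
\]
If $\kappa(x,\xi+y)\le\kappa(x,\xi)$ for all $x,y,\xi$, then also
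$\Psi(g)\le\E e^{-GK}$.
\end{enumerate}
\end{theorem}

For example, if $m=1$ and $a=2$, the previous lower bounds are $0$ and
$e^{-2}=0.135\ldots$. Theorem~\ref{free} gives $1/4$ in every dimension, and
\eqref{low} gives $e^{-1}-\theta^d/\sqrt3$.

By Theorem~\ref{free}(i), the stationarity assumption in \eqref{low} is
essential. It helps already in the plane. For $a=m/(1-m)$ we have
$\ell(m,a)=1-m$, whereas \eqref{low} with $d=2$ gives $1-m+m^2/18+O(m^3)$ as
$m\to0$.

Theorem~\ref{main} also covers the Lennard--Jones process, which \cite{SS}
explicitly excludes. Suppose that
$\kappa(x,\xi)=\beta\prod_{y\in\xi}\varphi(y-x)$, where $\varphi$ is bounded
and $1-\varphi$ is integrable. Suppose also that the $n$-th correlation
function is at most $z^n$ for all $n$. This is Ruelle's bound \cite{Ru}, valid
for tempered Gibbs states of superstable, lower regular potentials of this
kind. Expanding the product gives
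$\E K^2\le\beta^2\exp\bigl(z\int(\varphi^2-1)_+\bigr)<\infty$.

Finally, the main application in \cite{SS} is to intensities. There the lower
bound is $\lambda G\ge a/(1+a)$ in the following setting.

\begin{corollary}
Let $\Xi$ be stationary with
$\kappa(x,\xi)=\beta\prod_{y\in\xi}\varphi(y-x)$, where $0\le\varphi\le1$ and
$1-\varphi$ has bounded support. Put $G=\int(1-\varphi)$ and $a=\beta G$, and
let $\mathrm W$ be Lambert's function. Then
\[
\lambda G\ge\mathrm W\Bigl(\frac a{1+a^{3/2}\theta^d/\sqrt3}\Bigr).
\]
\end{corollary}

\begin{proof}
We have $m=a\Psi(\varphi)$, so \eqref{low} gives
$m(1+a^{3/2}\theta^d/\sqrt3)\ge ae^{-m}$.
\end{proof}

So, for fixed $a$ and $d\to\infty$, the Poisson-saddlepoint approximation
$\mathrm W(a)/G$ of Baddeley and Nair \cite{BN} is asymptotically a lower
bound for $\lambda$, uniformly in $\varphi$.

We do not determine $L_d(m,a)$ exactly for fixed $d$, nor the polynomial
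factor in Theorem~\ref{sharp}. Optimality always refers to the full class of
processes in \cite[Theorem 2.1]{SS}. Our examples are not pairwise interaction
processes.

\paragraph{Methods and credit.}
The proof of Theorem~\ref{main} reveals the points of $\Xi$ at independent
uniform times. Up to a time change, this is the negative fields localization
of Chen and Eldan \cite{CE}, developed for point processes by Kuchukova,
Vempala and Zhang \cite{KVZ}. Bounding a mean-field error by conditioning and
a Hilbert--Schmidt norm is the idea of correlation rounding; see \cite{JKR}.
The result is in the spirit of the decorrelation principle proposed by
Torquato and Stillinger \cite{TS}. Lemma~\ref{matrix} is a Poisson version of
the matrix Chernoff bound \cite{AW,Tr}.

We use the sharp Hausdorff--Young and Young inequalities \cite{Be}. Let
$\hat u(\omega)=\int u(x)e^{-2\pi i\omega\cdot x}dx$, let $p'$ be the exponent
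conjugate to $p$, and put $A_p=(p^{1/p}/p'^{\,1/p'})^{1/2}$. Then
\begin{equation}\label{beckner}
\|\hat u\|_{p'}\le A_p^d\|u\|_p\quad(1<p\le2),\qquad
\|u*v\|_3\le A_{3/2}^{3d}\|u\|_{3/2}\|v\|_{3/2}.
\end{equation}
We need the values $A_{4/3}^2=\theta$, $A_{6/5}^6=36/5^{5/2}$ and
$A_{3/2}^3=\sqrt3/2$.

\section{Proof of Theorem \ref{main}}

Let $W$ be a bounded Borel set. Let $\cL$ be the finite measure on finite
configurations in $W$ given by
\[
\int F\,d\cL=\sum_{n\ge0}\frac1{n!}\int_{W^n}F(\{x_1,\dots,x_n\})\,
dx_1\cdots dx_n .
\]
It satisfies Mecke's identity
\begin{equation}\label{mecke}
\int\sum_{x\in\xi}F(x,\xi-x)\,\cL(d\xi)=\int\!\!\int_WF(x,\xi)\,dx\,\cL(d\xi).
\end{equation}
A finite Gibbs process $\eta$ on $W$ has a density $j$ with respect to $\cL$,
by \eqref{gnz} and induction on the number of points. By \eqref{mecke},
$j(\xi+x)=\kappa(x,\xi)j(\xi)$ almost everywhere.

We first prove an inequality in finite volume, averaged over translates of
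$h$. Write $\kappa_x=\kappa(x,\cdot)$, $h_z=h(\cdot-z)$ and
$\Pi_z(\xi)=\prod_{y\in\xi}(1-h_z(y))$.

\begin{proposition}\label{finite}
Let $\eta$ be a Gibbs process on $W$ with
$\int_W\E\kappa_x(\eta)^2dx<\infty$. Put $\rho(x)=\E\kappa_x(\eta)$ and
\[
\Delta_W=\|f\|_2\Bigl(\int_W\rho\Bigr)^{1/2}
\Bigl(\int_W\Var\kappa_x(\eta)\,dx\Bigr)^{1/2}.
\]
Let $V$ be a bounded Borel set such that $h_z$ vanishes outside $W$ for all
$z\in V$. Then
\[
\int_Ve^{-\int h_z\rho}\,dz-\frac{\Delta_W}{\sqrt3}
\le\int_V\E\Pi_z(\eta)\,dz
\le\int_V\!\int_W\frac{h_z(x)}G\,\E e^{-G\kappa_x(\eta)}\,dx\,dz
+\frac23\Delta_W .
\]
\end{proposition}

\begin{proof}
Until Step 5 we assume that $0<\inf j\le\sup j<\infty$ and take
$\kappa_x(\xi)=j(\xi+x)/j(\xi)$. The functions of $(t,\xi)$ to which we apply
\eqref{dynkin} below are then bounded, as are their $t$-derivatives. Since
$\int(1+|\xi|)\,\cL(d\xi)<\infty$, we may differentiate under the integrals.

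\medskip\noindent\emph{Step 1: revealing the points.}
For $t\in[0,1]$ and bounded measurable $u$, put
\[
P_tu(\xi)=\int u(\xi+\omega)(1-t)^{|\omega|}\,\cL(d\omega).
\]
By \eqref{mecke}, $\partial_tP_tu(\xi)=-\int_WP_tu(\xi+y)\,dy$. Define
\[
J_t=P_tj,\qquad \av Y_t=\frac{P_t(Yj)}{J_t},\qquad
r_t(y)=\av{\kappa_y}_t=\frac{J_t(\cdot+y)}{J_t},\qquad
\E_tF=\int F(\xi)\,t^{|\xi|}J_t(\xi)\,\cL(d\xi).
\]
Thus $\E_t$ is expectation for the independent thinning of $\eta$ with
retention probability $t$, and $\av Y_t$ is the conditional expectation of
$Y(\eta)$ given that thinning. Both $\av Y_t$ and $r_t(y)$ are functions of
$\xi$. At the endpoints,
\[
\E_0F=F(\emptyset),\qquad \av Y_0(\emptyset)=\E Y(\eta),\qquad
\E_1F=\E F(\eta),\qquad \av Y_1=Y .
\]
Let $D_yF(\xi)=F(\xi+y)-F(\xi)$. Differentiate $\E_tF_t$, and apply
\eqref{mecke} to the term containing $|\xi|t^{|\xi|-1}$. This gives
\begin{equation}\label{dynkin}
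\frac d{dt}\E_tF_t=\E_t\cA F_t,\qquad\text{where}\quad
\cA F_t=\partial_tF_t+\int_Wr_t(y)D_yF_t\,dy .
\end{equation}
The quotient rule gives
$\partial_t\av Y_t=-\int_Wr_t(y)D_y\av Y_t\,dy$. Hence
\[
\cA\av Y_t=0,\qquad \cA\bigl(\av Y_t^2\bigr)=\int_Wr_t(y)(D_y\av Y_t)^2\,dy .
\]
By \eqref{dynkin} it follows that
\begin{equation}\label{iso}
\E_tr_t(y)=\rho(y),\qquad
\int_0^1\E_t\int_Wr_t(y)(D_y\av Y_t)^2\,dy\,dt=\Var Y(\eta).
\end{equation}

\medskip\noindent\emph{Step 2: averaging over translates.}
Let $Y=(Y^x)_{x\in W}$ be a bounded measurable family with
$\Var Y^x(\eta)\le\Var\kappa_x(\eta)$ for all $x$. Put
\[
I_t^z(Y)=\E_t\iint h_z(x)h_z(y)\,r_t(y)\,|D_y\av{Y^x}_t|\,dx\,dy .
\]
We claim that, for every nonnegative $w\in L^2[0,1]$,
\begin{equation}\label{key}
\int_V\int_0^1w(t)I_t^z(Y)\,dt\,dz\le\|w\|_2\,\Delta_W .
\end{equation}
Indeed, $\int_Vh_z(x)h_z(y)\,dz\le f(x-y)$. By the Cauchy--Schwarz inequality,
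the square of the left side of \eqref{key} is therefore at most
\[
\int_0^1w(t)^2\,\E_t\iint_{W^2}f(x-y)^2r_t(y)\,dx\,dy\,dt\ \cdot\
\int_0^1\E_t\iint_{W^2}r_t(y)(D_y\av{Y^x}_t)^2\,dx\,dy\,dt .
\]
By \eqref{iso}, the first factor is at most $\|w\|_2^2\|f\|_2^2\int_W\rho$,
and the second equals $\int_W\Var Y^x(\eta)\,dx$. This proves \eqref{key}.

\medskip\noindent\emph{Step 3: the lower bound.}
Fix $z\in V$ and set
\[
X_t=(1-t)\int h_z(x)r_t(x)\,dx,\qquad M_t=\Pi_ze^{-X_t}\in[0,1].
\]
Then $\E_0M_0=e^{-\int h_z\rho}$ and $\E_1M_1=\E\Pi_z(\eta)$. Since
$\cA r_t(x)=0$, we have
$\partial_tX_t=-\int r_t(y)(h_z(y)+D_yX_t)\,dy$. Therefore
\begin{align*}
\cA M_t&=M_t\int r_t(y)\Bigl[h_z(y)+D_yX_t+(1-h_z(y))e^{-D_yX_t}-1\Bigr]dy\\
&\ge M_t\int r_t(y)h_z(y)\,D_yX_t\,dy,
\end{align*}
where we used $e^{-u}\ge1-u$. It follows that
$\frac d{dt}\E_tM_t\ge-(1-t)I_t^z(\kappa)$. Integrate over $t$ and $z$, and
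apply \eqref{key} with $w(t)=1-t$, for which $\|w\|_2=1/\sqrt3$.

\medskip\noindent\emph{Step 4: the upper bound.}
Put $s_t=(1-t)G$ and
\[
H_t=\frac1G\int h_z(x)\av{e^{-s_t\kappa_x}}_t\,dx .
\]
Then $H_1=1$ and
$H_0(\emptyset)=G^{-1}\int h_z(x)\E e^{-G\kappa_x(\eta)}dx$. For fixed $t$
and $\xi$, the operation $G^{-1}\int h_z(x)\av{\,\cdot\,}_t\,dx$ is an
expectation. Under it the covariance of $\kappa_x$ and $e^{-s_t\kappa_x}$ is
nonpositive, because the second is a nonincreasing function of the first.
Hence
\[
\cA H_t=\int h_z(x)\av{\kappa_xe^{-s_t\kappa_x}}_t\,dx
\le H_t\int h_z(x)r_t(x)\,dx .
\]
Consequently
\[
\cA(\Pi_zH_t)=\Pi_z\Bigl[\cA H_t-\int h_z(y)r_t(y)(H_t+D_yH_t)\,dy\Bigr]
\le\int h_z(y)r_t(y)\,|D_yH_t|\,dy .
\]
Let $Y_s^x=\kappa_xe^{-s\kappa_x}$. The map $u\mapsto ue^{-su}$ is
$1$-Lipschitz on $[0,\infty)$, so Step 2 applies to $Y_s$ for each $s\ge0$.
Since $e^{-s_t\kappa_x}=1-\int_0^{s_t}Y_s^x\,ds$, we obtain
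\[
\frac d{dt}\E_t(\Pi_zH_t)\le\frac1G\int_0^G\one\{t\le1-s/G\}\,I_t^z(Y_s)\,ds .
\]
By \eqref{key}, the integral of the right side over $t$ and $z$ is at most
$\Delta_WG^{-1}\int_0^G\sqrt{1-s/G}\,ds=\frac23\Delta_W$.

\medskip\noindent\emph{Step 5: general densities.}
Let $u_n=\min(j,n)+1/n$, and apply the above to the densities
$u_n/\int u_n\,d\cL$. We have $u_n\to j$, $u_n\le j+1$ and
$\int u_n\,d\cL\to1$. Almost everywhere, $j(\xi)=0$ implies $j(\xi+x)=0$. With
the convention $0/0=0$, the Cauchy--Schwarz inequality gives
\[
\frac{u_n(\xi+x)^2}{u_n(\xi)}
\le\frac{\min(j(\xi+x),n)^2}{\min(j(\xi),n)}+\frac1n
\le\frac{j(\xi+x)^2}{j(\xi)}+j(\xi)+1 .
\]
The right side is integrable with respect to $dx\,\cL(d\xi)$ by hypothesis.
Also $\int u_n(\xi+x)\,\cL(d\xi)\le\rho(x)+e^{|W|}$, and $\rho\in L^2(W)$. By
dominated convergence, $\int_W\E\kappa_x^2\,dx$ converges along the
approximating sequence, and the intensities converge in $L^2(W)$. Hence
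$\Delta_W$ converges. The remaining terms converge by dominated convergence
as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $h$ vanishes outside $[-b,b]^d$. Take $V=[-n,n]^d$,
$W=[-n-b,n+b]^d$ and $\eta=\Xi\cap W$. By \eqref{gnz}, $\eta$ is a Gibbs
process on $W$ with conditional intensity $\E[\kappa(x,\Xi)\mid\eta]$. For
almost every $x$ this variable has mean $\lambda$. By Jensen's inequality its
variance is at most $\Var K$, and its Laplace transform at $G$ is at most
$\E e^{-GK}$. In particular $\Delta_W\le|W|\Delta$.

By stationarity, $\E\Pi_z(\eta)=\Psi(g)$ for all $z\in V$. Divide the
inequalities of Proposition~\ref{finite} by $|V|$ and let $n\to\infty$. This
proves \eqref{two}.

By \eqref{beckner} and $0\le h\le1$,
\[
\|f\|_2=\|\hat h\|_4^2\le\theta^d\|h\|_{4/3}^2\le\theta^dG^{3/2}.
\]
Finally, $0\le K\le c$ implies $\Var K\le\lambda(c-\lambda)$, which gives
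\eqref{low}.
\end{proof}

\section{Proof of Theorem \ref{free}}

We first record how examples will be built. By the Radon--Nikodym theorem, a
point process is Gibbs with $\kappa\le c$ if and only if
\begin{equation}\label{dom}
\E\sum_{x\in\Xi}F(x,\Xi-x)\le c\int\E F(x,\Xi)\,dx\qquad\text{for all }F\ge0 .
\end{equation}
This property is preserved by translations and mixtures.

Given a process $\xi$ on a cube $Q$ that satisfies \eqref{dom}, tile $\R^d$
by translates of $Q$ and put an independent copy of $\xi$ in each tile. Then
shift everything by an independent uniform vector in $Q$. We call the result
the \emph{stationary tiling} of $\xi$. It is stationary with intensity
$\E|\xi|/|Q|$. It satisfies \eqref{dom}: for each tile, condition on the shift
and on the other tiles, and then sum over the tiles.

\begin{proof}[Proof of (i)]
Keep each point $y\in\Xi$ independently with probability $h(y)$. Let $N$ be
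the number of points kept, and let $p_n=\P(N=n)$. Then $p_0=\Psi(g)$ and
$\E N=m$. The probabilities $\pi_n(\xi)=\P(N=n\mid\Xi=\xi)$ satisfy
$(n+1)\pi_{n+1}(\xi)=\sum_{x\in\xi}h(x)\pi_n(\xi-x)$. So \eqref{dom} gives
$(n+1)p_{n+1}\le ap_n$, and hence $p_n\le p_0a^n/n!$. For every $k\ge1$,
\begin{equation}\label{erl}
k-m\le\E(k-N)_+\le p_0\sum_{j=0}^{k-1}(k-j)\frac{a^j}{j!}.
\end{equation}
This proves $\Psi(g)\ge\ell(m,a)$, without using stationarity.

For $k\ge1$ and $s\in[0,1]$, consider the law on $\{0,\dots,k\}$ with
$p_j=p_0a^j/j!$ for $j<k$ and $p_k=sp_0a^k/k!$. These laws form a continuous
path that starts at the point mass at $0$, and their means tend to $a$ as
$k\to\infty$. So one of them has mean $m$. It gives equality in \eqref{erl}.
Place a number of points with this law independently and uniformly in a set
$A$ of volume $G$. The resulting process has density $p_nn!/G^n$ on
$n$-point configurations, so $\kappa\le c$. With $h=\one_A$ it has
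$\Psi(g)=p_0=\ell(m,a)$.

For this law $p_0>e^{-a}$. Its relative entropy with respect to the Poisson
law of mean $m$ is nonnegative, so
\[
0\le\sum_np_n\log\frac{p_n\,n!}{e^{-m}m^n}\le\log p_0+m+m\log\frac am .
\]
Thus $\ell(m,a)\ge(m/(ea))^m$.

The term $k=1$ in the definition of $\ell$ is $1-m$. If $m\le a/(1+a)$, the
extremal law can be taken with $k=1$, so $\ell(m,a)=1-m$. Otherwise the term
$k=2$, which is $(2-m)/(2+a)$, exceeds $1-m$.
\end{proof}

\begin{proof}[Proof of (ii)]
The lower bound follows from (i). For the upper bound, fix an integer $n$.
Condition a Poisson process of intensity $\gamma$ on a cube of volume $n$ to
have at most $n$ points. This process satisfies \eqref{dom} with $c=\gamma$,
and it is empty with probability at most $n!/(\gamma n)^n$. Its stationary
tiling has intensity at most $1$. Mix the tiling with the Poisson process of
intensity $\gamma$ so as to obtain intensity exactly $1$.

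As $m\to\infty$, a cube of volume $m$ contains $(1-o(1))m/n$ whole tiles,
whatever the shift. Taking $h$ to be its indicator gives
\[
\limsup_{m\to\infty}\frac1m\log L_d(m,\gamma m)
\le\max\Bigl\{\frac1n\log\frac{n!}{(\gamma n)^n},\,-\gamma\Bigr\}.
\]
As $n\to\infty$, the right side tends to $-1-\log\gamma$.
\end{proof}

\begin{proof}[Proof of (iii)]
Put $\Pi^t=\prod_{y\in\Xi}(1-th(y))$, $\psi(t)=\E\Pi^t$ and
$\Lambda(\xi)=\int h(x)\kappa(x,\xi)\,dx$. By \eqref{gnz},
$-\psi'(t)=\E[\Pi^t\Lambda(\Xi)]$. Since
$\kappa\Pi^t\ge\min(\kappa,b)-b(1-\Pi^t)$, we get
\[
(1-\psi)'\ge G\,\E\min(K,b)-bG(1-\psi),\qquad\psi(0)=1 .
\]
Multiplying by $e^{bGt}$ and integrating over $[0,1]$ gives the first claim.

For the second claim, \eqref{gnz} gives
\[
\frac d{dt}\E\bigl[\Pi^te^{-(1-t)\Lambda(\Xi)}\bigr]
=\int h(y)\,\E\Bigl[\kappa(y,\Xi)\,\Pi^t
\bigl(e^{-(1-t)\Lambda(\Xi)}-e^{-(1-t)\Lambda(\Xi+y)}\bigr)\Bigr]dy\le0 .
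\]
Hence $\Psi(g)\le\E e^{-\Lambda(\Xi)}\le\E e^{-GK}$, by Jensen's inequality
for the probability density $h/G$. In both computations, differentiation is
justified because $\Lambda(\Xi)$ and the number of points in the support of
$h$ are integrable.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

The right-hand inequality is \eqref{low}. For the left-hand inequality we
construct a process with two layers, in which the second layer weakly avoids
the first. We then make it locally stable by changing its law very slightly.

Let $B$ be the centred ball of volume $1$, and let $h=\one_B$. Then $G=1$ and
$f=h*h$. Put $\tau=\|f\|_2\le\theta^d$.

\subsection{A kernel}

\begin{lemma}\label{kernel}
For $d\ge2$ we have $\tau\ge\theta^d/(5d)$. For large $d$ there is a real even
function $k$ such that
\[
|k|\le1,\qquad|\hat k|\le1,\qquad\|k\|_2\le1,\qquad
\int kf\ge\frac\tau3,\qquad\|h*k\|_2^2=o(\tau).
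\]
\end{lemma}

\begin{proof}
Let $r$ be the radius of $B$, and let $\omega$ be the $(d-1)$-dimensional
volume of its equatorial section. Then $2r\omega\ge1$. If $|x|\le2r/\sqrt3$,
the set $B\cap(B+x)$ contains a cone of height $(1-1/\sqrt3)r$ whose base has
radius $\sqrt{2/3}\,r$. Hence $f(x)\ge(2/3)^{d/2}/(5d)$ on a set of volume
$(4/3)^{d/2}$. This gives the lower bound on $\tau$.

By \eqref{beckner},
\[
\|f\|_3^3\le(3\sqrt3/8)^d\le0.65^d,\qquad
\|h*f\|_2^2=\|\hat f\|_3^3=\|\hat h\|_6^6\le(36/5^{5/2})^d\le0.65^d .
\]
Since $\theta^3>0.67$, these quantities are $o(\tau^3)$. So $k_0=f/\tau$
satisfies $k_0\ge0$, $\hat k_0\ge0$, $\|k_0\|_2=1$ and
\[
\|k_0\|_3=o(1),\qquad\|\hat k_0\|_3=o(1),\qquad\|h*k_0\|_2^2=o(\tau).
\]
Define real even functions by
\[
k_1=k_0\one\{k_0>1\},\qquad\hat k_2=\hat k_0\one\{\hat k_0>1\},\qquad
k=\tfrac12(k_0-k_1-k_2).
\]
Both $\|k_1\|_1$ and $\|k_1\|_2^2$ are at most $\|k_0\|_3^3$. Both
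$\|\hat k_2\|_1$ and $\|k_2\|_2^2$ are at most $\|\hat k_0\|_3^3$. In
particular $\sup|\hat k_1|$ and $\sup|k_2|$ tend to $0$. It follows that
$\sup|k|$, $\sup|\hat k|$ and $\|k\|_2$ are at most $\frac12+o(1)$, and that
$\int kf=(\frac12+o(1))\tau$. Finally, $0\le k_0-k_1\le k_0$ and
$0\le\hat k_2\le\hat k_0$ imply $\|h*k\|_2\le\|h*k_0\|_2$.
\end{proof}

\subsection{Two concentration bounds}

Let $\pi$ be a Poisson process on a set $Q$ with finite intensity measure
$\mu$. If $|v|\le1$, the formula for the Laplace functional and the inequality
$e^v-1-v\le v^2$ give
\begin{equation}\label{scalar}
\E\exp\Bigl|\int v\,d(\pi-\mu)\Bigr|\le2\exp\int v^2\,d\mu .
\end{equation}

\begin{lemma}\label{matrix}
Let $x\mapsto v_x$ be a measurable map from $Q$ to a separable real Hilbert
space. Suppose that $\|v_x\|^2\le b$ for all $x$, and that
$\int\av{v_x,\phi}^2\mu(dx)\le b\|\phi\|^2$ for all $\phi$. Then, for $T>0$,
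\[
\P\Bigl(\Bigl\|\sum_{x\in\pi}v_x\otimes v_x\Bigr\|_{\rm op}>bT\Bigr)
\le\frac{5\mu(Q)}{e^T-1}.
\]
\end{lemma}

\begin{proof}
We may assume $b=1$. Let $S_s$ be the sum of $v_x\otimes v_x$ over a Poisson
process of intensity $s\mu$, and let $F(s)=\E\tr(e^{S_s}-I)$. If there are $n$
points, the trace is at most $ne^n$. So $F$ is smooth, and termwise
differentiation gives
\[
F'(s)=\int\E\tr\bigl(e^{S_s+v_x\otimes v_x}-e^{S_s}\bigr)\,\mu(dx).
\]
Apply the Golden--Thompson inequality $\tr e^{S+U}\le\tr(e^Se^U)$ on the
finite-dimensional span of the vectors involved. Since
$e^{v\otimes v}\le I+(e-1)\,v\otimes v$ for $\|v\|\le1$, we get
\[
F'(s)\le(e-1)\,\E\int\av{v_x,e^{S_s}v_x}\,\mu(dx)
\le(e-1)\bigl(\mu(Q)+F(s)\bigr).
\]
For the last step, write $e^{S_s}=I+(e^{S_s}-I)$ and apply the second
hypothesis to the eigenvectors of $e^{S_s}-I$. Since $F(0)=0$, it follows that
$F(1)\le(e^{e-1}-1)\mu(Q)\le5\mu(Q)$. Markov's inequality finishes the proof.
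\end{proof}

\subsection{The construction}

Put $\nu=m/2$, and fix $\delta\in(0,\frac12)$ with $(1+\delta)m\le a$. Fix a
smooth function $q\colon\R\to[1-\delta,1+\delta]$ such that $q'$ has compact
support and $q(s)=1-s$ for $|s|\le\delta/2$. Let
\[
Q=[0,2^d)^d,\qquad T=d^3,\qquad\eps=\eps_0/T,
\]
where the constant $\eps_0\in(0,1]$ is chosen in Step 1. Constants $C$ depend
only on $m$, $\delta$ and $q$. We call a quantity \emph{negligible} if it is
$O(e^{-\gamma d^3})$ for some $\gamma>0$ independent of $d$. Since
$|Q|=2^{d^2}$, a negligible quantity stays negligible when multiplied by a
fixed power of $|Q|$.

Let $\eta$ be a Poisson process of intensity $\nu$ on $Q$. With $k$ as in
Lemma~\ref{kernel}, set
\[
Z_\eta(x)=\sum_{y\in\eta}k(x-y)-\nu\int_Qk(x-y)\,dy .
\]
Given $\eta$, let $\zeta$ be a Poisson process on $Q$ with intensity measure
$\mu_\eta(dx)=\nu q(\eps Z_\eta(x))\,dx$. The density of $(\eta,\zeta)$ with
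respect to $\cL\otimes\cL$ is
\[
u(\eta,\zeta)=e^{-\nu|Q|}\nu^{|\eta|+|\zeta|}e^{U(\eta,\zeta)},\qquad
U(\eta,\zeta)=\sum_{x\in\zeta}\log q(\eps Z_\eta(x))
-\nu\int_Qq(\eps Z_\eta(x))\,dx .
\]

\medskip\noindent\textbf{Step 1: deleting points.}
We claim that, if $\eps_0$ is small enough, then outside an event of
negligible probability
\begin{equation}\label{good}
U(\eta,\zeta)-U(\eta\setminus S,\zeta)\le|S|\log(1+\delta)
\qquad\text{for all }S\subset\eta .
\end{equation}
Put $w_S(x)=\sum_{y\in S}k(x-y)$, so that $Z_{\eta\setminus S}=Z_\eta-w_S$.
The functions $q$ and $\log q$ have bounded second derivatives, so Taylor's
theorem gives
\begin{equation}\label{taylor}
U(\eta,\zeta)-U(\eta\setminus S,\zeta)\le\eps\sum_{y\in S}\Gamma_y
+C\eps^2\Bigl(\|w_S\|_2^2+\sum_{x\in\zeta}w_S(x)^2\Bigr),
\end{equation}
where
\[
\Gamma_y=\int_Qk(x-y)\,\frac{q'}q(\eps Z_\eta(x))\,(\zeta-\mu_\eta)(dx).
\]
We bound the three terms in turn. Each bound holds outside an event of
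negligible probability that does not depend on $S$.

(a) Given $\eta$, apply \eqref{scalar} to the integrand of $\Gamma_y$ divided
by $\sup|q'/q|$. A union bound over $y\in\eta$ costs a factor
$\E|\eta|=\nu|Q|$. It shows that $|\Gamma_y|\le CT$ for all $y\in\eta$.

(b) Let $v_y=k(\cdot-y)\in L^2(\R^d)$. Then $\|v_y\|_2\le1$. Since
$|\hat k|\le1$, we also have
$\int_Q\av{v_y,\phi}^2dy\le\|k*\phi\|_2^2\le\|\phi\|_2^2$.
Lemma~\ref{matrix} gives $\|\sum_{y\in\eta}v_y\otimes v_y\|_{\rm op}\le CT$.
Equivalently,
\begin{equation}\label{gram}
\Bigl\|\sum_{y\in\eta}\alpha_yv_y\Bigr\|_2^2\le CT|\alpha|^2
\qquad\text{for all }\alpha\in\R^\eta .
\end{equation}
In particular $\|w_S\|_2^2\le CT|S|$ for all $S\subset\eta$.

(c) Let $z_x=(k(x-y))_{y\in\eta}\in\R^\eta$. By \eqref{scalar} with
$v=k(x-\cdot)^2$, the probability that $|z_x|^2>T+\nu$ is negligible,
uniformly in $x$. The density of $\mu_\eta$ is at most $2\nu$, so the expected
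number of $x\in\zeta$ with $|z_x|^2>T+\nu$ is negligible too. We may thus
assume that there is no such point.

Now condition on an $\eta$ satisfying \eqref{gram}. Then
$\int\av{z_x,\alpha}^2\mu_\eta(dx)\le CT|\alpha|^2$ for all $\alpha$. Apply
Lemma~\ref{matrix} to $\zeta$ and the vectors $z_x\one\{|z_x|^2\le T+\nu\}$,
with $b=CT$. We obtain
$\sum_{x\in\zeta}\av{z_x,\alpha}^2\le CT^2|\alpha|^2$ for all $\alpha$. In
particular $\sum_{x\in\zeta}w_S(x)^2\le CT^2|S|$ for all $S\subset\eta$.

Together, (a)--(c) bound the right side of \eqref{taylor} by
$C(\eps_0+\eps_0^2)|S|$. We fix $\eps_0$ so small that \eqref{good} follows.

\medskip\noindent\textbf{Step 2: the mean and the void probability.}
Let $R(x)=q(\eps Z_\eta(x))-1+\eps Z_\eta(x)$. This vanishes unless
$|Z_\eta(x)|>\delta T/2$, and $|R(x)|\le1+|Z_\eta(x)|$. By \eqref{scalar},
$\E e^{|Z_\eta(x)|}\le2e^\nu$. So $\E R(x)^2$ is negligible, uniformly in $x$.
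Since $\E Z_\eta(x)=0$, it follows that
\begin{equation}\label{mean}
\E(|\eta|+|\zeta|)=m|Q|+\text{negligible}.
\end{equation}

Let $B'\subset Q$ be a translate of $B$. Write $\E'$ and $\Var'$ for
expectation and variance given $\eta\cap B'=\emptyset$, an event of
probability $e^{-\nu}$. Put
\[
Y=\int_{B'}Z_\eta(x)\,dx,\qquad
\widetilde Y=\int_{B'}\bigl(1-q(\eps Z_\eta(x))\bigr)dx=\eps Y-\int_{B'}R .
\]
Since $|\widetilde Y|\le1$, we have
$e^{\nu\widetilde Y}\le1+\nu\widetilde Y+C\widetilde Y^2$. Hence
\[
\P\bigl((\eta\cup\zeta)\cap B'=\emptyset\bigr)
=e^{-m}\,\E'e^{\nu\widetilde Y}
\le e^{-m}\bigl(1+\nu\eps\,\E'Y+C\eps^2\,\E'Y^2\bigr)+\text{negligible}.
\]
Under the conditioning, $\eta$ is Poisson on $Q\setminus B'$. So
Lemma~\ref{kernel} gives
\[
\E'Y=-\nu\int kf\in[-\nu\tau,-\nu\tau/3],\qquad
\Var'Y\le\nu\|h*k\|_2^2=o(\tau).
\]
As $\tau\to0$, we get $\E'Y^2=o(\tau)$. Also
$\eps\tau\ge\eps_0d^{-4}\theta^d/5$. So there is $c_1>0$ such that, for large
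$d$ and all such $B'$,
\begin{equation}\label{void}
\P\bigl((\eta\cup\zeta)\cap B'=\emptyset\bigr)\le e^{-m}-c_1d^{-4}\theta^d .
\end{equation}

\medskip\noindent\textbf{Step 3: enforcing local stability.}
We use a one-sided version of McShane's Lipschitz extension formula. Put
$\bar\nu=(1+\delta)\nu$ and
\[
\tilde u(\eta,\zeta)=\min_{S\subset\eta}\ \bar\nu^{|S|}\,u(\eta\setminus S,\zeta).
\]
Then $0<\tilde u\le u$, with equality $\tilde u=u$ wherever \eqref{good}
holds. For all configurations and all $x\in Q$,
\begin{equation}\label{lip}
\tilde u(\eta+x,\zeta)\le\bar\nu\,\tilde u(\eta,\zeta),\qquad
\tilde u(\eta,\zeta+x)\le\bar\nu\,\tilde u(\eta,\zeta).
\end{equation}
For the first inequality, add $x$ to a minimizing set $S$. The second holds
because $u(\eta',\zeta+x)\le\bar\nu\,u(\eta',\zeta)$ for every $\eta'$.

Let $\xi$ be the union of a pair of configurations with density proportional
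to $\tilde u$. By \eqref{mecke} and \eqref{lip}, $\xi$ satisfies \eqref{dom}
with constant $2\bar\nu\le a$. By Step 1, $\int(u-\tilde u)$ is negligible.
So the total variation distance between the laws of $\xi$ and $\eta\cup\zeta$
is negligible. By the Cauchy--Schwarz inequality and
$\E(|\eta|+|\zeta|)^2\le C|Q|^2$, the difference between their mean numbers of
points is negligible too. Thus \eqref{mean} and \eqref{void} hold for $\xi$,
up to negligible errors.

\medskip\noindent\textbf{Step 4: stationarity.}
Take the stationary tiling of $\xi$. It satisfies \eqref{dom} with $c=a$, and
its intensity differs negligibly from $m$. A ball of diameter $\sqrt d$
contains a unit cube, so $B$ has diameter at most $\sqrt d$. Hence $B$ lies in
a single tile except with probability at most
$d^{3/2}2^{-d}=o(d^{-4}\theta^d)$.

Finally, mix with either the empty process or the Poisson process of intensity
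$a$ to make the intensity exactly $m$. Since $0<m<a$, a negligible mixing
weight suffices. We obtain a stationary Gibbs process with $\kappa\le a$ and
intensity $m$. For large $d$, the probability that it has no point in $B$ is
at most $e^{-m}-\frac12c_1d^{-4}\theta^d$. Since $G=1$, this proves
Theorem~\ref{sharp}. \qed

\begin{thebibliography}{99}

\bibitem{AW} R.~Ahlswede and A.~Winter.
Strong converse for identification via quantum channels.
\emph{IEEE Trans. Inform. Theory} 48 (2002), 569--579.

\bibitem{BN} A.~Baddeley and G.~Nair.
Fast approximation of the intensity of Gibbs point processes.
\emph{Electron. J. Stat.} 6 (2012), 1155--1169.

\bibitem{Be} W.~Beckner.
Inequalities in Fourier analysis.
\emph{Ann. of Math.} 102 (1975), 159--182.

\bibitem{CE} Y.~Chen and R.~Eldan.
Localization schemes: a framework for proving mixing bounds for Markov chains.
\emph{Proc. FOCS} 2022.

\bibitem{Cr} O.~Cronie.
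New density/likelihood representations for Gibbs models based on generating
functionals of point processes. arXiv:2406.07075 (2024).

\bibitem{GK} H.-O.~Georgii and T.~K\"uneth.
Stochastic comparison of point random fields.
\emph{J. Appl. Probab.} 34 (1997), 868--881.

\bibitem{JKR} V.~Jain, F.~Koehler and A.~Risteski.
Mean-field approximation, convex hierarchies, and the optimality of
correlation rounding: a unified perspective. \emph{Proc. STOC} 2019.

\bibitem{JJP} M.~Jenssen, F.~Joos and W.~Perkins.
On the hard sphere model and sphere packings in high dimensions.
\emph{Forum Math. Sigma} 7 (2019), e1.

\bibitem{KVZ} A.~Kuchukova, S.~S.~Vempala and D.~J.~Zhang.
Sampling sphere packings with continuum Glauber dynamics.
arXiv:2601.18748 (2026).

\bibitem{LO} G.~Last and M.~Otto.
Disagreement coupling of Gibbs processes with an application to Poisson
approximation. \emph{Ann. Appl. Probab.} 33 (2023). arXiv:2104.00737.

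\bibitem{Ru} D.~Ruelle.
Superstable interactions in classical statistical mechanics.
\emph{Comm. Math. Phys.} 18 (1970), 127--159.

\bibitem{SY} T.~Schreiber and J.~E.~Yukich.
Stabilization and limit theorems for geometric functionals of Gibbs point
processes. arXiv:0802.0647 (2008).

\bibitem{SS} K.~Stucki and D.~Schuhmacher.
Bounds for the probability generating functional of a Gibbs point process.
\emph{Adv. in Appl. Probab.} 46 (2014), 21--34. arXiv:1210.4177.

\bibitem{TS} S.~Torquato and F.~H.~Stillinger.
New conjectural lower bounds on the optimal density of sphere packings.
\emph{Experiment. Math.} 15 (2006), 307--331.

\bibitem{Tr} J.~A.~Tropp.
An introduction to matrix concentration inequalities.
\emph{Found. Trends Mach. Learn.} 8 (2015), 1--230.

\end{thebibliography}

\end{document}
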